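\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert_2}
\newcommand{\inner}[2]{\left\langle#1, #2\right\rangle}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ex}{\operatorname{ex}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{On expansions of acyclically $3$-colourable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find a graph $F$ with an acyclic $3$-colouring such that, for all large $n$, some $F$-free graph on $n$ vertices has at least $n^{2.005}$ triangles. The expansion of $F$ therefore has superquadratic Tur\'an number. Whether an acyclically $3$-colourable graph can have this property was left open by Kostochka, Mubayi, and Verstra\"ete. Our $F$ is not planar, and the planar case of their problem remains open. We also find a bipartite graph with Tur\'an number $o(n^{5/3})$ whose expansion has superquadratic Tur\'an number. Both constructions share features with Goenka's recent construction of wheel-free graphs with many triangles.
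\end{abstract}

\maketitle

\section{Introduction}

The \emph{expansion} $F^+$ of a graph $F$ is the $3$-uniform hypergraph formed by adding a separate new vertex to each edge of $F$. Its Tur\'an number $\ex_3(n,F^+)$ is the largest number of triples on $n$ points that contain no copy of $F^+$ (see the survey of Mubayi and Verstra\"ete~\cite{MV}). The triangles of an $F$-free graph form such a system of triples, so
\begin{equation}
\label{eqn:basic}
    \ex_3(n,F^+) \ge \ex(n,K_3,F),
\end{equation}
where the right-hand side is the generalised Tur\'an number of Alon and Shikhelman~\cite{AS}. Call $F$ \emph{quadratic} if $\ex_3(n,F^+) = O(n^2)$. Kostochka, Mubayi, and Verstra\"ete~\cite{KMV} singled out the classification of quadratic graphs as one of the main open problems on expansions. They proved that $F$ is quadratic if it has treewidth at most two, if it is $K_{3,t}$, or if it is bipartite with $\ex(n,F) = o(n^{\varphi})$, where $\varphi = (1+\sqrt5)/2$.

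The basic obstruction to being quadratic is a cycle between two colour classes. Joining an independent set completely to a bipartite graph of large girth gives $n^{2+\varepsilon}$ triangles, and this graph avoids $F$ if every proper $3$-colouring of $F$ has a cycle between every two classes. At the other extreme are the graphs with an \emph{acyclic} $3$-colouring, that is, a proper $3$-colouring in which any two classes induce a forest~\cite{Gru}. Kostochka, Mubayi, and Verstra\"ete asked whether all planar graphs of this kind are quadratic~\cite[Question~1]{KMV}, and remarked that they knew of no counterexample even without planarity. Even wheels lie between the two extremes, and Goenka~\cite{Goe} recently showed that the $4$-wheel is not quadratic. His argument rests on a two-coloured $4$-cycle, which every $3$-colouring of that wheel contains. We show that no two-coloured cycle is needed.

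\begin{theorem}
\label{thm:main}
    There is an acyclically $3$-colourable graph $F$ such that, for all large $n \in \N$, some tripartite $F$-free graph on $n$ vertices has at least $n^{2.005}$ triangles. In particular, $\ex_3(n,F^+) = \Omega(n^{2.005})$.
\end{theorem}

The graph $F$ is obtained from a $2$-tree by adding an independent set of vertices of degree two, so one round of this operation already destroys the quadratic bound for treewidth two. However, $F$ contains a subdivision of a large complete bipartite graph. Theorem~\ref{thm:main} thus settles the problem for general acyclically $3$-colourable graphs, but not Question~1 of~\cite{KMV} itself, which we have not been able to answer.

Our second result concerns bipartite graphs. A random graph with edge density $n^{-1/3}$ has about $n^{5/3}$ edges and $n^2$ triangles. This, together with the result for $K_{3,t}$, suggests that $\varphi$ might be replaced by $5/3$ in the criterion above. That is not possible. Let $B$ be the incidence graph between a set of size $2000$ and all its $3$-element subsets. One side of $B$ has all degrees equal to three and $B$ contains no $K_{3,3}$. Sudakov and Tomon~\cite{ST} proved that every such bipartite graph has Tur\'an number $o(n^{5/3})$.

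\begin{theorem}
\label{thm:bip}
    For all large $n \in \N$, some $B$-free graph on $n$ vertices has at least $n^{2.006}$ triangles. In particular, $\ex_3(n,B^+) = \Omega(n^{2.006})$.
\end{theorem}

Both proofs weigh exponential gains against losses in high dimension, as does Goenka~\cite{Goe}. He labels vertices by vectors of dimension about $\log n$, and imposes quadratic conditions on pairs that control the position of every triangle. The triangles on an edge are then indexed by the words of a code. The code is large enough to outweigh an exponential loss elsewhere in the count, and its structure excludes the forbidden graph.

For Theorem~\ref{thm:main}, we label the vertices of three classes $X$, $Y$, $Z$ by sets. A vertex of $X$ is a combinatorial box, and its neighbours in $Y$ are the corners of the box indexed by a binary code. A vertex of $Z$ is a random set, adjacent to the boxes and corners that it contains. The code again outweighs the loss, which is now the probability that a box lies in a random set. Containment is already a condition on pairs, so we do not need to pigeonhole over edge labels. The new point is that containment is also transitive. A path $yxz$ forces $y \subseteq z$, so vertices of degree two in $F$ can force many corners into the intersection of many random sets without creating a two-coloured cycle. This intersection is small, and the minimum distance of the code prevents the rest of $F$ from being embedded.

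For Theorem~\ref{thm:bip}, we choose random sign vectors and keep the pairs with one prescribed inner product. As in~\cite{Goe}, the edge labels determine the length of the sum of three vertices. This sum is longer on a triangle than it can be on average over the triples of a large vertex set. Two related ideas should be mentioned. Conlon, Lee, and Sidorenko~\cite{CLS} beat random constructions by taking powers of a slightly biased one. Random thinning of a Hamming-type graph, and forbidden graphs built from vertices of degree two, also appear in the counterexample to Erd\H{o}s's conjecture on degenerate graphs announced by OpenAI in 2026. We use neither result.

Section~\ref{sec:boxes} constructs the boxes and the sets. We deduce Theorem~\ref{thm:main} in Section~\ref{sec:proof} and prove Theorem~\ref{thm:bip} in Section~\ref{sec:bip}.

\vspace{4pt}
\paragraph{\textbf{Notation.}} We write $[k] = \{1,\dots,k\}$, and $\log$ is the natural logarithm. The notation $f \gtrsim g$ means that $f \ge cg$ for an absolute constant $c > 0$. Copies of a graph need not be induced. We have not optimised any of the constants.

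\section{A code of corners in random boxes}
\label{sec:boxes}

In this section and the next, we fix
\begin{equation*}
    Q \coloneqq 2^{42} \qquad \text{and} \qquad t \coloneqq 2Q,
\end{equation*}
and $k$ denotes a positive multiple of $10$. Let $\Omega = [k] \times [Q]$, and call $\{i\} \times [Q]$ its $i$th \emph{fibre}. A \emph{word} is a subset of $\Omega$ with exactly one element in each fibre, so there are $Q^k$ words.

A \emph{box} is an ordered pair $x = (u^0,u^1)$ of disjoint words. For $U \subseteq \Omega$, we write $x \subseteq U$ if $u^0 \cup u^1 \subseteq U$. For $\omega \in \{0,1\}^k$, let $x(\omega)$ be the word that agrees with $u^{\omega_i}$ on the $i$th fibre for each $i \in [k]$. These $2^k$ words are distinct. Given a code $\C \subseteq \{0,1\}^k$, we call the words $x(\omega)$ with $\omega \in \C$ the \emph{$\C$-corners} of $x$.

The code that we use comes from the Gilbert--Varshamov bound.

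\begin{lemma}
\label{lem:code}
    There is a code $\C \subseteq \{0,1\}^k$ with $|\C| \ge 2^{0.53k}$ in which any two distinct codewords differ in at least $k/10$ coordinates.
\end{lemma}

\begin{proof}
    Take a maximal set $\C$ with the distance property. The Hamming balls of radius $k/10$ around its elements cover $\{0,1\}^k$. Each ball has at most $2^{H(1/10)k}$ elements, where $H$ is the binary entropy function, and $H(1/10) < 0.47$.
\end{proof}

In the next lemma, $X$ and $Z$ are indexed families. Members with different indices count as different, even if they are equal as boxes or as sets.

\begin{lemma}
\label{lem:boxes}
    Let $\C$ be the code from Lemma~\ref{lem:code}. There are a family $X$ of $Q^k$ boxes and a family $Z$ of $Q^k$ subsets of $\Omega$ that satisfy the following.
    \begin{enumerate}[label=\textup{(\alph*)}]
        \item At least $\frac12 (0.81)^k Q^{2k}$ pairs $(x,z) \in X \times Z$ have $x \subseteq z$.
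        \item Any $t$ members of $Z$ have fewer than $300k$ elements in common.
        \item Let $y$ be a word and let $U \subseteq \Omega$ have $|U| \le 300k$. Then fewer than $t$ members of $X$ have among their $\C$-corners both $y$ and a word $y' \ne y$ with $y' \subseteq U$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Choose each member of $X$ uniformly among all boxes. Form each member of $Z$ by including every element of $\Omega$ with probability $0.9$. All these choices are independent.

    We first consider (b). A fixed set of size $300k$ lies in a given member of $Z$ with probability $0.9^{300k} \le 2^{-45k}$. Hence it lies in $t$ members with probability at most $(Q^k 2^{-45k})^t = 2^{-3kt}$. Since $\Omega$ has $2^{Qk}$ subsets, (b) fails with probability at most $2^{(Q-3t)k} \le 2^{-k}$.

    For (c), fix $y$ and $U$, and let $U_i$ be the part of $U$ in the $i$th fibre. Fix distinct $\omega, \omega' \in \C$, and a set $I$ of exactly $k/10$ coordinates in which they differ. A uniformly random box $x$ has $x(\omega) = y$ with probability $Q^{-k}$. Conditioned on this event, the elements of $x(\omega')$ in the fibres indexed by $I$ are independent, and each is uniform on the $Q-1$ elements of its fibre outside $y$. By the AM--GM inequality,
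    \begin{equation*}
        \Prob\bigl(x(\omega') \subseteq U \bigm| x(\omega) = y\bigr) \le \prod_{i \in I} \frac{|U_i|}{Q-1} \le \left(\frac{3000}{Q-1}\right)^{k/10} \le 2^{-3k}.
    \end{equation*}
    There are at most $4^k$ pairs $(\omega,\omega')$. So a given member of $X$ has the property described in (c) with probability at most $2^{-k}Q^{-k}$, and $t$ members have it with probability at most $2^{-kt}$. Summing over $y$ and $U$, we see that (c) fails with probability at most
    \begin{equation*}
        Q^k \, 2^{Qk} \, 2^{-kt} = 2^{(42-Q)k} \le 2^{-k}.
    \end{equation*}

    Finally, let $P$ be the number of pairs counted in (a), and let $\mathcal{A}$ be the event that (b) and (c) both hold. A box has $2k$ elements, so $\E P = (0.81)^k Q^{2k}$. Since $P \le Q^{2k}$ always holds and $k \ge 10$, we have
    \begin{equation*}
        \E\bigl[P \, \mathbf{1}_{\mathcal{A}}\bigr] \ge \bigl((0.81)^k - 2^{1-k}\bigr) Q^{2k} \ge \tfrac12 (0.81)^k Q^{2k}.
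    \end{equation*}
    Some outcome in $\mathcal{A}$ therefore satisfies (a).
\end{proof}

\section{Proof of the main result}
\label{sec:proof}

We first exclude a smaller graph $F_0$ in one position relative to the vertex classes. To build $F_0$, start with an edge $b_0c_0$ and add the following vertices in order.
\begin{enumerate}[label=\textup{(\roman*)}]
    \item For each $i \in [t]$, add a vertex $a_i$ adjacent to $b_0$ and $c_0$.
    \item For each $i \in [t]$, add a vertex $b_i$ adjacent to $a_i$ and $c_0$.
    \item For each $j \in [t]$, add a vertex $c_j$ adjacent to $a_1$ and $b_0$.
    \item For each $(i,j) \in [t]^2$, add a vertex $a_{ij}$ adjacent to $b_i$ and $c_j$.
\end{enumerate}
The vertices denoted by the letters $a$, $b$, and $c$ form the classes of a proper $3$-colouring. In this colouring, each added vertex is joined to two earlier vertices of different colours. It follows by induction that the colours of $b_0$ and $c_0$ determine every proper $3$-colouring of $F_0$, and that the classes are always these three sets.

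\begin{lemma}
\label{lem:main}
    There is a tripartite graph $G$ with classes $X$, $Y$, $Z$ of size $Q^k$ that has at least $\frac12 Q^{2k} 2^{0.225k}$ triangles and contains no copy of $F_0$ with $b_0 \in Y$ and $c_0 \in Z$.
\end{lemma}

\begin{proof}
    Take $\C$, $X$, and $Z$ from Lemmas~\ref{lem:code} and~\ref{lem:boxes}, and let $Y$ be the set of all words. Join $x \in X$ to $y \in Y$ if $y$ is a $\C$-corner of $x$. Join $z \in Z$ to each $x \in X$ with $x \subseteq z$ and to each $y \in Y$ with $y \subseteq z$.

    If $x \subseteq z$, then all $|\C|$ neighbours of $x$ in $Y$ are contained in $z$, so the edge $xz$ lies in $|\C|$ triangles. Since $0.81 > 2^{-0.305}$, Lemma~\ref{lem:boxes}~(a) shows that the number of triangles is at least
    \begin{equation*}
        \tfrac12 (0.81)^k Q^{2k} \, 2^{0.53k} \ge \tfrac12 Q^{2k} 2^{0.225k}.
    \end{equation*}

    Suppose that $G$ contains a copy of $F_0$ with $b_0 \in Y$ and $c_0 \in Z$, and identify its vertices with their images. The tripartition of $G$ properly colours this copy. Hence all $a_i$ and $a_{ij}$ lie in $X$, all $b_i$ lie in $Y$, and all $c_j$ lie in $Z$. Put
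    \begin{equation*}
        U \coloneqq c_1 \cap \dots \cap c_t \subseteq \Omega.
    \end{equation*}
    By Lemma~\ref{lem:boxes}~(b), we have $|U| < 300k$. For all $i, j \in [t]$, the word $b_i$ is a corner of the box $a_{ij}$, and $a_{ij} \subseteq c_j$. Thus $b_i \subseteq U$ for every $i \in [t]$. Now each of $a_1,\dots,a_t$ has among its $\C$-corners both $b_0$ and a word $b_i \ne b_0$ contained in $U$. These are $t$ different members of $X$, which contradicts Lemma~\ref{lem:boxes}~(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Start with a triangle $v_1v_2v_3$. For each of the six ordered pairs $(p,q)$ of distinct elements of $[3]$, attach a copy of $F_0$ by identifying $b_0$ with $v_p$ and $c_0$ with $v_q$. All other vertices of these copies are new. Let $F$ be the resulting graph. It does not depend on $k$.

    Give $v_p$ the colour $p$, and extend this colouring to each copy of $F_0$ in the unique proper way. List the vertices of $F$ starting with the triangle and then following the order (i)--(iv) in each copy. Every vertex outside the triangle has exactly two earlier neighbours, one in each of the other two colour classes. So the graph induced by any two classes grows from a single edge by repeatedly attaching a leaf, and is a tree. The colouring is therefore acyclic. Note also that the two earlier neighbours are adjacent in steps (i)--(iii). Deleting the vertices added in step (iv), which are independent and have degree two, thus leaves a $2$-tree.

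    Let $G$ be the graph from Lemma~\ref{lem:main}. In any copy of $F$ in $G$, the triangle $v_1v_2v_3$ has one vertex $v_p$ in $Y$ and another vertex $v_q$ in $Z$. The copy of $F_0$ attached for the pair $(p,q)$ then contradicts Lemma~\ref{lem:main}. Hence $G$ is $F$-free.

    Given a large $n$, let $k$ be the largest multiple of $10$ with $3Q^k \le n$, so that $Q^k \gtrsim n$. Pad $G$ with isolated vertices until it has $n$ vertices. As $F$ has no isolated vertices, the graph remains $F$-free. Its number of triangles is at least
    \begin{equation*}
        \tfrac12 \bigl(Q^k\bigr)^{2 + 0.225/42} \gtrsim n^{2.0053},
    \end{equation*}
    which exceeds $n^{2.005}$ when $n$ is large. The bound on $\ex_3(n,F^+)$ follows from~\eqref{eqn:basic}.
\end{proof}

\section{A bipartite example}
\label{sec:bip}

Set
\begin{equation*}
    m \coloneqq 2000, \qquad \nu \coloneqq 0.00366, \qquad h \coloneqq 0.011.
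\end{equation*}
Let $d$ be a large multiple of $80$ and let $N = \lfloor e^{\nu d} \rfloor$. Choose $v_1,\dots,v_N \in \{-1,1\}^d$ independently and uniformly. Define a random graph $G$ on $[N]$ by joining $i$ and $j$ whenever $\inner{v_i}{v_j} = d/20$. For $S \subseteq [N]$, write $v_S = \sum_{i \in S} v_i$.

\begin{lemma}
\label{lem:random}
    The random graph $G$ has the following properties.
    \begin{enumerate}[label=\textup{(\alph*)}]
        \item Three given vertices form a triangle with probability at least $(d+1)^{-4} e^{-0.003636 d}$.
        \item The probability that $G$ contains a copy of $B$ is at most $2e^{-d/5}$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    In each coordinate, three random vectors either all agree or have a unique odd one out. This gives four equally likely patterns, independently over the coordinates. Suppose that the vectors all agree in $23d/80$ coordinates and that each of the other patterns occurs $19d/80$ times. Then each of the three inner products is $(23+19-38)d/80 = d/20$. The standard estimate for the probability of a type class~\cite[Theorem~11.1.4]{CT} shows that this happens with probability at least $(d+1)^{-4}e^{-\kappa d}$, where
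    \begin{equation*}
        \kappa = \frac{23}{80} \log \frac{23}{20} + \frac{57}{80} \log \frac{19}{20} < 0.003636.
    \end{equation*}
    This proves (a).

    For (b), call an $m$-element set $S \subseteq [N]$ \emph{clustered} if $\norm{v_S}^2 > h m^2 d$. Let $\sigma$ be a sum of $m$ independent uniform signs, and let $g$ be an independent standard Gaussian. Using $\cosh u \le e^{u^2/2}$, we get
    \begin{equation*}
        \E \exp\left(\frac{3\sigma^2}{8m}\right) = \E \exp\left(g \sigma \sqrt{\frac{3}{4m}}\right) \le \E \exp\left(\frac{3g^2}{8}\right) = 2.
    \end{equation*}
    The $d$ coordinates of $v_S$ are independent copies of $\sigma$. By Markov's inequality and the union bound, a clustered set exists with probability at most
    \begin{equation}
    \label{eqn:cluster}
        N^m \, 2^d \, e^{-3hmd/8} \le e^{(7.32 + 0.7 - 8.25)d} \le e^{-d/5}.
    \end{equation}

    Now fix an $m$-element set $S$, and condition on values of $(v_i)_{i \in S}$ for which $S$ is not clustered. The average of $\inner{v_i}{v_j}$ over distinct $i, j \in S$ is
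    \begin{equation*}
        \frac{\norm{v_S}^2 - md}{m(m-1)} \le \frac{(hm-1)d}{m-1} \le hd.
    \end{equation*}
    For a $3$-element set $\tau \subseteq S$, the quantity $\norm{v_\tau}^2$ equals $3d$ plus twice the sum of the three inner products within $\tau$. Its average over all $M \coloneqq \binom{m}{3}$ such sets is therefore at most $3(1+2h)d$. Also $v_\tau \ne 0$, since all its coordinates are odd.

    Fix distinct vertices $j_\tau \in [N] \setminus S$, one for each $\tau$. If $j_\tau$ is adjacent to all of $\tau$, then $\inner{v_{j_\tau}}{v_\tau} = 3d/20$. By Hoeffding's inequality, this has probability at most $\exp\bigl(-9d^2/(800 \norm{v_\tau}^2)\bigr)$, and these events are conditionally independent. Since $u \mapsto 1/u$ is convex, they all occur with probability at most
    \begin{equation*}
        \exp\left(-\frac{9d^2}{800} \sum_{\tau} \frac{1}{\norm{v_\tau}^2}\right) \le \exp\left(-\frac{3Md}{800(1+2h)}\right) \le e^{-0.003669 Md}.
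    \end{equation*}
    There are at most $N^{m+M}$ choices of $S$ and the vertices $j_\tau$, and $M > 10^9$. So a copy of $B$ whose side of size $m$ is not clustered exists with probability at most
    \begin{equation*}
        \exp\bigl((\nu m + \nu M - 0.003669M)d\bigr) = \exp\bigl((7.32 - 9 \cdot 10^{-6} M)d\bigr) \le e^{-d/5}.
    \end{equation*}
    Together with~\eqref{eqn:cluster}, this proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
    Given a large $n$, let $d$ be the largest multiple of $80$ with $e^{\nu d} \le n$. Then $n \gtrsim N \gtrsim n$. Let $T$ be the number of triangles in $G$, and let $\mathcal{A}$ be the event that $G$ is $B$-free. Since $T \le \binom{N}{3}$, Lemma~\ref{lem:random} gives
    \begin{equation*}
        \E\bigl[T \, \mathbf{1}_{\mathcal{A}}\bigr] \ge \binom{N}{3} \left( (d+1)^{-4} e^{-0.003636d} - 2e^{-d/5} \right) \gtrsim \frac{n^{3 - 0.003636/\nu}}{(\log n)^4}.
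    \end{equation*}
    We have $3 - 0.003636/\nu > 2.0065$. Thus, for large $n$, some $B$-free outcome has at least $n^{2.006}$ triangles. Padding it with isolated vertices and applying~\eqref{eqn:basic} completes the proof.
\end{proof}

\section*{Declaration of generative AI use}

The arguments and the text of this paper were produced by an AI model. They have not been checked by a human.

\end{document}
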